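\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\G{\mathbb G}
\def\E{\mathbf E}
\def\P{\mathbf P}
\def\ep{\varepsilon}
\def\Cop{\mathcal C_p}
\def\Sop{\mathcal S_p}
\def\Dop{\mathcal D}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\Hone{\mathcal H^1}
\def\hX{\widehat X}
\def\hcX{\widehat{\mathcal X}}
\def\law{\stackrel{\mathrm{law}}{=}}
\DeclareMathOperator{\diam}{diam}

\title{On graphs invariant under edge contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

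\begin{document}
\maketitle

\begin{abstract}
H\'enard and Maillard proved that the locally finite random trees whose law is preserved by independent contraction of edges are the Poisson discretizations of scale invariant random $\R$-trees. We remove the assumption that the graph is a tree. The connected, locally finite random rooted multigraphs with this invariance correspond bijectively to scale invariant random length spaces of boundedly finite length, equipped with two measures. We also treat the operation in which loops are erased after contraction. There, new scaling exponents and graphs with infinitely many ends appear.
\end{abstract}

\section{Introduction}

Which random rooted graphs keep their law when every edge is retained independently with probability $p$ and the other edges are contracted? For locally finite trees, H\'enard and Maillard \cite{HM} showed that the solutions are obtained by Poisson sampling from scale invariant random measured $\R$-trees. There are also solutions with cycles. Take two half-lines with a common origin and, for each $n\in\Z$, join their points at distance $p^n$ from the origin by a rung of length $p^n$. Cut this space at the points of a Poisson process, and regard the pieces as vertices and the cuts as edges. Contraction thins the Poisson process, which amounts to rescaling the space, so this graph is invariant. Our main result says that, once pendant edges and loops are allowed for, every solution is of this kind. Informally:

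\begin{theorem*}
Poisson cutting is a bijection from the scale invariant random measured length spaces of boundedly finite length onto the connected, locally finite random graphs invariant under edge contraction.
\end{theorem*}

Nothing is assumed about the degrees, the growth, the cycles or the ends of the graph. We also allow several colours of edges with different retention probabilities, so that the main theorem of \cite{HM} is a special case for all values of its two parameters. We know of no earlier classification beyond trees.

The proof in \cite{HM} rescales the discrete tree and uses the continuity of discretization in the Gromov--Hausdorff--Prokhorov topology. This continuity fails in the presence of cycles. A ladder with two rails of length $1$ and $m$ evenly spaced rungs of length $m^{-2}$ converges to a segment, but its discretization converges to a single vertex with loops. We therefore build the continuum object from the finite edge cuts of the graph, and obtain its metric only at the end.

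Our tool is exchangeability, an approach suggested for finite trees in \cite[Section 7]{HM}, following Aldous \cite{Al}. As in the work of Forman, Haulk and Pitman on hierarchies \cite{FHP}, negative labels provide coordinates and positive labels provide the sample. The key Lemma~\ref{lem:replace} is a version of the principle that exchangeable structures have trivial definable closure, see Ackerman, Freer and Patel \cite{AFP}. The Poisson property comes from Mecke's thinning argument \cite{Me}. On the topological side, inverse limits of finite graphs under contraction are studied in \cite{EGP}, continua of finite length in \cite{EH,Fr}, and local cut points in \cite[Chapter III]{Wh}.

\subsection*{Definitions and statements of the results}

Graphs are rooted, may have loops and parallel edges, and are considered up to isomorphism. Let $\G$ be the Polish space of connected, locally finite graphs with the local topology. When a set of edges is \emph{contracted}, the new vertices are the \emph{clusters}, that is, the components of the spanning subgraph formed by these edges. All other edges are retained. For $p\in(0,1)$, let $\Cop(G)$ be obtained by retaining each edge independently with probability $p$. A random element $G$ of $\G$ is \emph{$p$-self-similar} if $\Cop(G)\in\G$ almost surely and $\Cop(G)\law G$.

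\begin{definition}
A \emph{network} $\cZ=(Z,d,\rho,\nu,\lambda)$ is a complete length space with a root $\rho$ and two Borel measures, such that $\nu$, $\lambda$ and the one-dimensional Hausdorff measure $\Hone$ are finite on bounded sets. We set $\Sop\cZ=(Z,pd,\rho,p\nu,p\lambda)$. A random network is \emph{$p$-self-similar} if $\Sop\cZ\law\cZ$.
\end{definition}

Networks are considered up to isometries preserving root and measures, and they carry the $\sigma$-field given by sampled distance matrices (Appendix~\ref{sec:meas}). They need not be locally trees.

The \emph{discretization} $\Dop(\cZ)$ is defined as follows. Let $\Pi$ be a Poisson process of intensity $\Hone$. The vertices are the components of $Z\setminus\Pi$, and the root is the component of $\rho$. Each point of $\Pi$ has exactly two sides (Lemmas~\ref{lem:cut} and~\ref{lem:network}) and gives an edge between the components on these sides. Finally, attach a pendant edge at each point of a Poisson process of intensity $\nu$ and a loop at each point of a Poisson process of intensity $\lambda$, the three processes being independent.

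\begin{theorem}\label{th:main}
Let $p\in(0,1)$. The relation $G=\Dop(\cZ)$ is a bijection between the laws of $p$-self-similar random networks $\cZ$ and the laws of $p$-self-similar random graphs $G\in\G$.
\end{theorem}

We deduce this from a more general statement. Fix a finite set $\mathsf C$ of colours and $p=(p_c)\in(0,1)^{\mathsf C}$. From now on edges are coloured, and $\Cop$ retains an edge of colour $c$ with probability $p_c$. We work under either of two conventions:
\begin{itemize}
\item[(K)] loops are kept, as above;
\item[(E)] graphs have no loops, and the loops created by a contraction are erased.
\end{itemize}
A \emph{type} $\kappa$ consists of a shape and a nonzero vector $k\in\N^{\mathsf C}$, where $\N=\{0,1,\dots\}$. It describes a set of parallel edges, $k_c$ of which have colour $c$. Under (K), the shape is \emph{inner}, \emph{pendant} or \emph{loop}, and $\sum_c k_c=1$. Under (E), the shape is inner or pendant, and $k$ is arbitrary. Put $p_\kappa=\prod_c p_c^{k_c}$.

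A \emph{Peano continuum} is a compact, connected, locally connected metrizable space, possibly a single point. A point $x$ is a \emph{local cut point} if $U\setminus\{x\}$ is disconnected for some connected open $U\ni x$. It is \emph{two-sided} if $U\setminus\{x\}$ has exactly two components for all sufficiently small such $U$. These components then define the two \emph{germs} at $x$.

\begin{definition}
A \emph{measured continuum} $\cX=(X,\rho,(\mu_\kappa))$ is a rooted Peano continuum with one Borel measure for each type, each a countable sum of finite measures, such that $\ell=\sum_{\kappa\text{ inner}}\mu_\kappa$ satisfies:
\begin{itemize}
\item[(M1)] $\ell$ gives no mass to single points and is carried by the local cut points;
\item[(M2)] $\ell(C)>0$ for every compact connected set $C$ with more than one point.
\end{itemize}
Isomorphisms are homeomorphisms preserving root and measures. We set $\Sop^n\cX=(X,\rho,(p_\kappa^n\mu_\kappa))$ for $n\in\Z$.
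\end{definition}

A \emph{sample} $\zeta$ of $\cX$ consists of independent Poisson processes with intensities $\mu_\kappa$, whose points we call \emph{atoms}. Let $\Pi$ be the set of positions of the inner atoms. Almost surely these positions are two-sided (Lemma~\ref{lem:cut}), and each differs from $\rho$ and from the position of every other atom.

\begin{definition}
The \emph{sites} of $\zeta$ are the root, the germs at the points of $\Pi$, and the positions of the other atoms. Two sites are \emph{equivalent} if they lie in the same component of $X\setminus F$ for every finite $F\subset\Pi$. The graph $\Dop(X,\zeta)$ has a vertex for each equivalence class and an extra vertex for each pendant atom. Each atom contributes the edges prescribed by its type. They join the classes of its two germs if it is inner, join its class to its extra vertex if it is pendant, and form a loop at its class otherwise. Under (E), loops are then erased. We write $\Dop(\cX)$ for this random graph, rooted at the class of $\rho$.
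\end{definition}

\begin{definition}
A measured continuum $\cX$ is \emph{tame} if, for every $n\in\Z$, the graph $H=\Dop(\Sop^n\cX)$ almost surely satisfies:
\begin{itemize}
\item[(T1)] $H$ and $\Cop(H)$ belong to $\G$;
\item[(T2)] for every finite $F\subset\Pi$, any two sites in the same component of $X\setminus F$ are joined in $H$ by a path using no edge that comes from $F$.
\end{itemize}
\end{definition}

Condition (T1) keeps us among locally finite graphs. Condition (T2) is a normalization: it forbids, for instance, gluing together the two ends of a line. The set of isomorphism classes of tame continua carries the $\sigma$-field generated by the laws of $\Dop(\Sop^n\cX)$, $n\in\Z$. Again, $\cX$ is called $p$-self-similar if $\Sop\cX\law\cX$.

\begin{theorem}\label{th:general}
Under either convention and for every $p\in(0,1)^{\mathsf C}$, the relation $G=\Dop(\cX)$ is a bijection between the laws of $p$-self-similar random tame continua and the laws of $p$-self-similar random coloured graphs $G\in\G$.
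\end{theorem}

Under (K), Proposition~\ref{prop:metric} describes the tame continua in metric terms. Under (E) we give no description beyond their definition, and Section~\ref{sec:examples} shows that they are more varied.

A family $(G_n)_{n\in\Z}$ of random elements of $\G$ is \emph{compatible} if $\Cop(G_n)\law G_{n-1}$ for all $n$. Both theorems rest on the following one.

\begin{theorem}\label{th:compatible}
Under either convention, the relations $G_n\law\Dop(\Sop^{-n}\cX)$, $n\in\Z$, define a bijection between laws of random tame continua and compatible families of laws on $\G$.
\end{theorem}

\subsection*{Overview of the paper}

Section~\ref{sec:cut} shows that Poisson points cut a measured continuum into small pieces. In Section~\ref{sec:limit} we form the inverse limit of a compatible family. Exchangeability forces each of its edges to be a loop, to be pendant, or to be in series with other edges arbitrarily close to it on both sides. Collapsing all edges then yields a Peano continuum. Section~\ref{sec:poisson} constructs the measures and proves Theorems~\ref{th:general} and~\ref{th:compatible}. Section~\ref{sec:metric} constructs the metric and proves Theorem~\ref{th:main}. Section~\ref{sec:examples} gives examples, recovers the theorem of \cite{HM}, and shows that local finiteness cannot be dropped. The appendix contains the classical facts we use and a discussion of measurability.

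\section{The map $\Dop$: cutting a continuum}\label{sec:cut}

Let $X$ be a Peano continuum. For a connected open set $U$ and distinct $a,a'\in U$, let $S(U,a,a')$ be the set of $x\in U\setminus\{a,a'\}$ that separate $a$ from $a'$ in $U$. By Fact~\ref{fact:peano}, it is the intersection of all arcs from $a$ to $a'$ in $U$, with $a,a'$ removed. In particular it is Borel.

If $x\in U'\subset U$, with both sets connected and open, then every component of $U\setminus\{x\}$ contains a component of $U'\setminus\{x\}$. Hence the set of local cut points is the union of the sets $S(U,a,a')$ with $U$ in a countable base of connected sets and $a,a'$ in a countable dense set. We call these sets \emph{basic}. The first part of the next lemma is classical \cite{Wh}.

\begin{lemma}\label{lem:cut}
Let $\cX$ be a measured continuum.
\begin{enumerate}
\item All but countably many local cut points are two-sided.
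\item Let $\Pi$ be a random countable set that meets any given Borel set of positive $\ell$-measure almost surely. Then almost surely the open sets whose boundary is a finite subset of $\Pi$ form a base of $X$. Consequently, for a compatible metric and any $\ep>0$, there is a finite $F\subset\Pi$ such that all components of $X\setminus F$ have diameter less than $\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If a local cut point $x$ is not two-sided, then $U\setminus\{x\}$ has at least three components for some $U$ in the countable base. Choose points $a_1,a_2,a_3$ of the dense set in three of them. Any $x'\ne x$ lies outside two of these components, which together with $x$ form a connected subset of $U\setminus\{x'\}$. So $(U,a_1,a_2,a_3)$ determines $x$.

2. For each basic set $S=S(U,a,a')$ fix an arc $\gamma\subset U$, ordered from $a$ to $a'$. By considering subarcs with rational parameters we see that, almost surely, every open subarc $\gamma'$ with $\ell(\gamma'\cap S)>0$ meets $\Pi\cap S$. Assume this for all basic $S$, and let $x\in X$.

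The family $\mathcal O$ of open neighbourhoods of $x$ with finite boundary contained in $\Pi$ is stable under finite intersections and under taking the component of $x$. Thus $C=\bigcap_{O\in\mathcal O}\overline O$ is compact and connected. By compactness it suffices to prove that $C=\{x\}$.

Otherwise, (M1) and (M2) give $\ell(C\cap S)>0$ for a basic set $S$. As points have no mass, $\gamma$ contains infinitely many disjoint subarcs, each made of three consecutive pieces that meet $C\cap S$ in positive measure. So there are disjoint subarcs $\gamma[u_i,v_i]$, $i\ge1$, with $u_i,v_i\in\Pi\cap S$, each containing a point $c_i\in C$ in its interior. Let $W_i$ be the component of $c_i$ in $U\setminus\{u_i,v_i\}$.

The $W_i$ are disjoint. Indeed, let $v_i<u_j$. Then $W_i$ lies in the component of $a$ in $U\setminus\{v_i\}$, which avoids $u_j$, while $W_j$ lies in the component of $a'$ in $U\setminus\{u_j\}$.

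Take an open set $V\supset\gamma$ with $\overline V\subset U$. If infinitely many $W_i$ met $\partial V$, they would accumulate at some $w\in\partial V$. A connected neighbourhood of $w$ in $U\setminus\gamma$ would meet two of them and hence lie in both. So for large $i$ we have $W_i\subset V$, $\partial W_i\subset\{u_i,v_i\}$ and $x\notin\overline{W_i}$. Then $X\setminus\overline{W_i}$ belongs to $\mathcal O$ and its closure misses $c_i$, a contradiction.

For the last assertion, cover $X$ by finitely many small sets of the base and let $F$ be the union of their boundaries.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $\zeta$ be a sample of a tame continuum $\cX$. Retain each edge of each atom independently, with the probability given by its colour, and let $\zeta'$ consist of the atoms all of whose edges are retained. Almost surely, the corresponding contraction of $\Dop(X,\zeta)$ is $\Dop(X,\zeta')$. In particular, $\Cop(\Dop(\cX))\law\Dop(\Sop\cX)$.
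\end{lemma}

\begin{proof}
An atom outside $\zeta'$ leaves no edge: one of its edges is contracted, and any others become loops and are erased. Sites in the same cluster are clearly equivalent for $\zeta'$. Conversely, take two sites in different clusters. By (T1) the first cluster has a finite edge boundary, which comes from atoms of $\zeta'$. Let $F$ be the set of inner atoms among these. Every path between the two sites uses an edge from $F$, so by (T2) they lie in different components of $X\setminus F$. Finally, each cluster contains a site of $\zeta'$ or is the extra vertex of a pendant atom of $\zeta'$. This identifies the two graphs, and $\zeta'$ is a sample of $\Sop\cX$.
\end{proof}

\section{The inverse limit of a compatible family}\label{sec:limit}

Throughout this section, $(G_n)_{n\in\Z}$ is a compatible family.

\subsection{Labels and regions}

An edge of colour $c$ will have a label in $\{c\}\times\R$. A \emph{window of level $n$} is a finite union of bounded intervals in $\mathsf C\times\R$ whose part of colour $c$ has length $p_c^{-n}$ for every $c$. We only use the countably many windows whose endpoints lie in the field generated by the $p_c$. Two sequences of windows are
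\[
J_n=\bigcup_c\{c\}\times[-p_c^{-n}/2,\,p_c^{-n}/2],\qquad I_n=\bigcup_c\{c\}\times(0,p_c^{-n}].
\]
Give the edges of $G_n$ independent uniform labels in $J_n$. Contracting the edges labelled outside $J_{n-1}$ gives a graph with the law of the labelled $G_{n-1}$. By Kolmogorov's theorem we can realize these labelled graphs as a sequence $(G_{J_n})$ in which each term is the contraction of the next. For any window $I$, let $G_I$ be obtained from $G_{J_m}$, with $J_m\supset I$, by contracting the edges labelled outside $I$. If $I$ has level $n$, then $G_I$ has the law of $G_n$. So almost surely all $G_I$ belong to $\G$, and all labels are distinct.

Let $E$ be the increasing union of the edge sets of the $G_{J_n}$. A \emph{region} of a graph is a set $A$ of vertices whose edge boundary $\partial A$ is finite. Taking preimages embeds the Boolean algebra of regions of $G_{J_n}$ into that of $G_{J_{n+1}}$ and preserves boundaries. Let $Y$ be the Stone space of the union of these countable algebras. It is compact and metrizable, and its clopen sets, which form a base, are the regions. The root and the endpoints of each edge define points of $Y$, and $\partial A$ is the set of edges with exactly one endpoint in $A$.

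A nonempty region is \emph{connected} if it induces a connected subgraph of $G_{J_n}$ for all large $n$. We record three facts.
\begin{itemize}
\item[(a)] $\partial(A\triangle B)=\partial A\triangle\partial B$, and only $\emptyset$ and $Y$ have empty boundary.
\item[(b)] The regions of $G_I$ are exactly the regions whose boundary has all its labels in $I$.
\item[(c)] Every region is a finite disjoint union of connected regions.
\end{itemize}
For (b), note that such a region is a union of clusters. For (c), note that a region of $G_{J_n}$ has finitely many components, and that preimages of connected sets are connected.

A \emph{bundle} is a maximal set of edges with the same two distinct endpoints in $Y$. It is contained in the boundary of a region, hence finite. It is \emph{positive}, or \emph{negative}, if all its labels are. An edge with equal endpoints in $Y$ is a \emph{loop of $Y$}; these occur only under (K).

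The following operations preserve the law of the sequence $(G_{J_n})$, because they preserve the law of $G_{J_n}$ for all large $n$. They do not alter $(Y,E,\rho)$.
\begin{itemize}
\item \emph{Permuting} finitely many disjoint translates of a window, and moving the labels accordingly.
\item \emph{Resampling} a window $I$, that is, replacing all labels in $I$ by new independent uniform labels in $I$, of the same colours.
\end{itemize}

\subsection{The local structure at an edge}

By a \emph{property} we mean a statement about $(Y,E,\rho)$, finitely many oriented edges and a bundle, which does not refer to labels and which quantifies only over edges, bundles and regions. Such statements define measurable events. We shall use countably many of them.

\begin{lemma}\label{lem:replace}
Let $P$ be a property. Almost surely, whenever $P(e_1,\dots,e_r;b)$ holds for a bundle $b$ containing none of the $e_i$, there are infinitely many positive and infinitely many negative bundles $b'$ for which $P(e_1,\dots,e_r;b')$ holds. Moreover, under (K), every bundle is a single edge.
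\end{lemma}

\begin{proof}
If $e_i$ is not a loop of $Y$, it has an endpoint which is not an endpoint of $b$. The boundary of a small region around this point contains $e_i$ and is disjoint from $b$. Let $F$ be the union of these boundaries and of the loops among the $e_i$. Choose disjoint windows $I$ and $I'$ containing the labels of $F$ and of $b$, respectively. By (b), each $e_i$ is an edge of $G_I$, and it is a loop there only if it is a loop of $Y$.

Enumerate the tuples of oriented edges of $G_I$ by a measurable rule depending only on this rooted labelled graph. By countability we may fix $I$, $I'$ and the index of the tuple $(e_1,\dots,e_r)$. Let $I'_m=I'+mL$, $m\in\Z$, with $L$ a large integer, so that these sets are disjoint from each other and from $I$. Let $A_m$ be the event that $P(e_1,\dots,e_r;b')$ holds for some bundle $b'$ with all labels in $I'_m$. Permuting the $I'_m$ does not change $G_I$, so the events $A_m$ are exchangeable. By de Finetti's theorem, almost surely on $A_0$, they occur for infinitely many positive and infinitely many negative $m$.

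Under (K), suppose that $e\ne e'$ lie in the same bundle. Take disjoint windows $I,I'$ containing their respective labels. Since loops are kept, $e$ is an edge of $G_I$. The same argument shows that the bundle of $e$ has a label in infinitely many $I'_m$, which is impossible.
\end{proof}

An endpoint $z$ of a bundle $b$ is a \emph{leaf} if $\{z\}$ is a region with boundary $b$. The bundle is \emph{pendant} if it has a leaf, and \emph{inner} otherwise. A \emph{collar} at an endpoint $z$ of an inner bundle $b$ is a connected region $N\ni z$ with $\partial N=b\cup b'$, where $b'$ is another inner bundle. The collar is positive or negative if $b'$ is.

\begin{lemma}\label{lem:structure}
Almost surely, the following hold.
\begin{enumerate}
\item A pendant bundle has only one leaf.
\item If $z$ is a leaf of $b$, or an endpoint of an inner bundle $b$, then $z\ne\rho$ and no edge outside $b$ has $z$ as an endpoint.
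\item At each endpoint of an inner bundle, the positive collars form a neighbourhood base, and so do the negative collars.
\end{enumerate}
\end{lemma}

\begin{proof}
If both endpoints of $b$ are leaves, then by (a) they make up $Y$. So $b$ is the only bundle, contrary to Lemma~\ref{lem:replace}. If a leaf of $b$ is the root or carries a loop, then $b$ is the only bundle incident to the root or to that loop, which is excluded in the same way.

Now let $b$ be inner, with endpoints $y,z$. By (a), at most one region containing $z$ has boundary $b$, and that region is not $\{z\}$. The same holds for $y$. We can therefore choose disjoint connected regions $U\ni z$ and $V\ni y$, so small that $b$ is the only bundle between them and that $\partial U\ne b\ne\partial V$. Then $W=U\cup V$ is connected, and there are endpoints $u\in U$ and $v\in V$ of edges of $\partial W$.

Let $\Sigma$ be the set of bundles $b'$ for which $W$ splits into two regions, $U_{b'}\ni u$ and $W\setminus U_{b'}\ni v$, with $b'$ the only bundle between them. This set contains $b$, and it is defined in terms of the oriented edges of $\partial W$. In the connected graph induced by $W$ in $G_{J_n}$, for large $n$, any finitely many members of $\Sigma$ act as bridges separating $u$ from $v$. Hence the sets $U_{b'}$ are unique and nested, which orders $\Sigma$, and $U_{b''}\setminus U_{b'}$ is connected when $b'<b''$. Put
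\[
K_{b'}=U_{b'}\setminus\bigcup_{b''<b'}U_{b''},\qquad b'\in\Sigma.
\]
These compact sets are pairwise disjoint, and $z\in K_b$.

Suppose that $K_b$ contains a point $w$ which is the root or an endpoint of an edge outside $b$. Then $b$ is the only bundle $b'\in\Sigma$ with $w\in K_{b'}$, contrary to Lemma~\ref{lem:replace}. So $K_b$ contains no such point. This proves 2.

In particular $u\notin K_b$. Thus $b$ is not the least element of $\Sigma$, and $K_b$ is the intersection of the nested connected regions $N_{b'}=U_b\setminus U_{b'}$, $b'<b$. We claim that $K_b=\{z\}$. If $w\in K_b\setminus\{z\}$, take a region $A\ni w$ containing neither $y$ nor $z$. No edge of the finite set $\partial A$ has an endpoint in $K_b$, so none has an endpoint in $N_{b'}$, for some $b'<b$. But $N_{b'}$ is connected and meets both $A$ and its complement, a contradiction.

By compactness, the $N_{b'}$ form a neighbourhood base at $z$. The small ones contain no endpoint of an edge of $\partial W$, so their boundary is $b\cup b'$. Given $b''<b$, the region $N_{b''}$ contains an endpoint of $b''$ and hence differs from $K_b$. So there is a bundle $b'$ with $b''<b'<b$. By Lemma~\ref{lem:replace} we may take it positive, or negative. It is inner, because each of its endpoints lies in a connected region, $U_{b'}\setminus U_{b''}$ or $U_b\setminus U_{b'}$, whose boundary strictly contains $b'$. This proves 3.
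\end{proof}

\subsection{Collapsing the edges}

Let $\pi:Y\to\hX$ be the quotient map that identifies the two endpoints of every edge. By Lemma~\ref{lem:structure}, a fibre of $\pi$ is either the pair of endpoints of an inner bundle, or a point together with all leaves attached to it, if any. Fibres are compact, since a region containing a point contains all but finitely many of its leaves.

From now on, each loop of $Y$ also counts as a bundle, of shape loop. Every bundle then has a type and a \emph{position} in $\hX$. Let $\zeta_I$ be the family of bundles with all labels in $I$. For a set $F$ of bundles, $\pi(F)$ denotes the set of their positions.

\begin{lemma}\label{lem:quotient}
Almost surely, the following hold.
\begin{enumerate}
\item For distinct $x,x'\in\hX$, some region contains $\pi^{-1}(x)$, misses $\pi^{-1}(x')$, and has a boundary made of negative inner bundles. The same is true with positive bundles.
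\item Let $F$ be a finite set of inner bundles. The components of $\hX\setminus\pi(F)$ are open. They are the sets $\pi(A)\setminus\pi(F)$, where $A$ runs over the minimal nonempty regions with boundary in $F$.
\item $\hX$ is a Peano continuum. The position of an inner bundle is two-sided, and its germs correspond to the endpoints of the bundle.
\item For every window $I$, we have $G_I=\Dop(\hX,\zeta_I)$, and this graph satisfies (T2).
\end{enumerate}
\end{lemma}

\begin{proof}
1. Start from any region $A$ containing the first fibre and missing the second. No bundle of $\partial A$ has an endpoint in these fibres. For each pendant bundle of $\partial A$, replace $A$ by its symmetric difference with the leaf. For each inner bundle, take the symmetric difference with a negative (or positive) collar that misses both fibres. Conclude by (a).

2. By (a), the minimal regions form a finite partition of $Y$. Let $A$ be one of them. Removing the endpoints of $F$ from $A$ leaves an open union of fibres, so $\pi(A)\setminus\pi(F)$ is open. It remains to see that it is connected.

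Let $A'$ be obtained from $A$ by removing disjoint collars at the endpoints of $F$ that lie in $A$. If the collars are small, each is attached to $A'$ by a single bundle. A disconnection of $\pi(A')$ would split $A'$ into two regions with no edge between them. Adding each collar to the part to which it is attached would then contradict the minimality of $A$. So $\pi(A')$ is connected. As the collars shrink, these sets increase to $\pi(A)\setminus\pi(F)$.

3. By 1 and 2, $\hX$ is Hausdorff and connected. It is compact, and metrizable by Fact~\ref{fact:peano}. Let $O$ be an open neighbourhood of $x$. By compactness, a finite intersection $A$ of regions given by 1 satisfies $\pi^{-1}(x)\subset A\subset\pi^{-1}(O)$. Applying 2 to $\partial A$ gives a connected open neighbourhood of $x$ inside $O$.

Let $N,N'$ be small collars at the two endpoints of an inner bundle $b$, with boundaries $b\cup b'$ and $b\cup b''$. They are minimal regions for $F=\{b,b',b''\}$. Hence $\pi(N\cup N')\setminus\pi(\{b',b''\})$ is a connected open set, which the position of $b$ cuts into exactly two components. These sets form a neighbourhood base.

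4. The sites of $\zeta_I$ are represented in $Y$ by the root and by the endpoints, other than leaves, of the bundles of $\zeta_I$. Each of these points lies in a vertex of $G_I$. By (b), two of them lie in different vertices if and only if they are separated by a region whose boundary is labelled in $I$. By moving leaves, we may assume that this boundary consists of inner bundles. By 2, this means that the two sites are inequivalent. The other vertices of $G_I$ are the leaves of the pendant bundles of $\zeta_I$. The edges agree by (b) under (E), and by the last assertion of Lemma~\ref{lem:replace} under (K).

Finally, the vertices reachable from a given site without using $F$ form a region with boundary in $F$. So (T2) follows from 2.
\end{proof}

\section{Poisson sampling: proofs of Theorems~\ref{th:general} and~\ref{th:compatible}}\label{sec:poisson}

We keep the notation of Section~\ref{sec:limit}. Let $\mathcal A$ be the countable family of the following subsets of $\hX$: the components $U$ of $\hX\setminus\pi(F)$, where $F$ is a finite set of negative inner bundles, and the sets $S(U,a,a')$, where $U$ is such a component and $a,a'\in U$ are positions of negative inner bundles. Call $B\in\mathcal A$ \emph{$\kappa$-finite} if, for every $n$, only finitely many bundles of type $\kappa$ in $\zeta_{I_n}$ have their position in $B$.

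\begin{lemma}\label{lem:finite}
Almost surely, the position of every positive bundle of type $\kappa$ lies in a $\kappa$-finite set.
\end{lemma}

\begin{proof}
Let $b$ be inner. Two nested negative collars at each endpoint show that its position lies in a set $S(U,a,a')\in\mathcal A$, where $U$ is a component of some $\hX\setminus\pi(F)$. Let $J$ be a window containing $I_n$ and the labels of $F,a,a'$. By (T2), some path of $G_J$ joins a germ at $a$ to a germ at $a'$ without using $F$. It uses every inner bundle $b'\in\zeta_J$ with position in $S(U,a,a')$, because $\pi(F\cup\{b'\})$ separates $a$ from $a'$. So there are finitely many such bundles.

Now let $\kappa$ be a type that is not inner. Put $I=-I_0$ and let $J\supset I\cup I_n$ be a window. We claim that finitely many bundles of type $\kappa$ in $\zeta_J$ are attached within each vertex of $G_I$. Resample $J$ in two steps, treating first the edges of inner bundles and then the others. The first step decides which sites of $G_J$ lie in a common vertex of $G_I$. In the second step, the bundles of type $\kappa$ in $\zeta_J$ fall into $\zeta_I$ independently with a fixed positive probability. A vertex carrying infinitely many of them would have infinite degree in $G_I$. This proves the claim.

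A positive bundle of type $\kappa$ is attached within some vertex $v$ of $G_I$. Together with its adjacent leaves, $v$ forms a region whose boundary $F$ consists of negative inner bundles. By the claim and Lemma~\ref{lem:quotient}, the component of $\hX\setminus\pi(F)$ containing the position of the bundle is $\kappa$-finite.
\end{proof}

In order to condition on $\hX$, we introduce coordinates. Enumerate the regions of the graphs $G_{-I_n}$ by a measurable rule depending only on these labelled graphs. Their indicator functions define a continuous map $\chi:Y\to\{0,1\}^\N$. By Lemma~\ref{lem:quotient}, $\pi$ factors through $\chi$. So the rooted space $\hX$ is encoded by $\chi(\rho)$ and the compact set
\[
R=\{(\chi(y),\chi(y')):\pi(y)=\pi(y')\}.
\]
This random compact set is measurable, since two regions meet a common fibre if and only if they intersect or are joined by a path of at most two edges of $(Y,E)$.

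Each negative inner bundle bounds a negative collar, so it appears in some $G_{-I_n}$. We can therefore also fix a measurable enumeration $B_0,B_1,\dots$ of $\mathcal A$ that is unaffected by resampling positive labels.

To each positive bundle attach the triple $(\kappa,j,w)$. Here $\kappa$ is its type, $j$ is the least index of a $\kappa$-finite set containing its position, and $w$ is the common image of its endpoints under $\chi$. Let $\eta_n$ be the point measure formed by the triples of $\zeta_{I_n}$. It is locally finite on the locally compact space $\{\text{types}\}\times\N\times\{0,1\}^\N$. Let $M_n$ be the measure with density $p_\kappa^n$ with respect to $\eta_n$.

\begin{proposition}\label{prop:cox}
Almost surely, $M_n$ converges vaguely to a Radon measure $M$ as $n\to\infty$. Let $\widehat\mu_\kappa$ be the image in $\hX$ of the part of $M$ of type $\kappa$. Then $\hcX=(\hX,\pi(\rho),(\widehat\mu_\kappa))$ is a random tame continuum, and $G_n\law\Dop(\Sop^{-n}\hcX)$ for all $n$.
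\end{proposition}

\begin{proof}
Let $\mathcal F_m$ be generated by $R$, $\chi(\rho)$ and $\eta_m,\eta_{m+1},\dots$, and put $\mathcal F_\infty=\bigcap_m\mathcal F_m$. Resampling $I_m$ changes none of these variables. Hence, given $\mathcal F_m$ and for $n\le m$, the process $\eta_n$ is an independent thinning of $\eta_m$ with retention probabilities $p_\kappa^{m-n}$. For $f\ge0$ continuous with compact support,
\[
\E\big[e^{-\eta_n(f)}\,\big|\,\mathcal F_m\big]=\exp\int\log\big(1-p_\kappa^{m-n}(1-e^{-f})\big)\,d\eta_m .
\]
As $m\to\infty$, the left side converges almost surely to $\E[e^{-\eta_n(f)}\,|\,\mathcal F_\infty]>0$, by reverse martingale convergence. The integral on the right equals
\[
-(1+o(1))\int p_\kappa^{-n}(1-e^{-f})\,dM_m .
\]
Take $n=0$, and let $f$ run over the indicators of the countably many compact open sets. The $M_m$-measure of each such set has a finite limit, so $M_m$ converges vaguely to a Radon measure $M$. For general $n$ and $f$ we obtain
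\[
\E\big[e^{-\eta_n(f)}\,\big|\,\mathcal F_\infty\big]=\exp\Big(-\int p_\kappa^{-n}(1-e^{-f})\,dM\Big).
\]
Thus, given $\mathcal F_\infty$, the positions of the bundles of $\zeta_{I_n}$ of the various types form independent Poisson processes on $\hX$ with intensities $p_\kappa^{-n}\widehat\mu_\kappa$.

We check the remaining conditions under this conditional law. Inner bundles sit at distinct local cut points, which gives (M1). By Lemma~\ref{lem:quotient}, every compact connected set with more than one point contains the position of a positive inner bundle. It cannot be a null set, which gives (M2). By part 4 of that lemma, $\Dop(\Sop^{-n}\hcX)$ has the conditional law of $G_{I_n}$ and satisfies (T2). This also shows that $\hcX$ is measurable. Finally, (T1) holds because $G_{I_n}\law G_n$, and $G_n$ and $\Cop(G_n)$ are almost surely in $\G$.
\end{proof}

Note that $\hcX$ is obtained from the labelled sequence $(G_{J_n})$ by a rule that does not involve the law of this sequence. We now show that this rule inverts $\Dop$.

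For a measured continuum $\cX$, let $\xi$ be the Poisson process whose atoms of type $\kappa$ have a position and one label for each edge, with intensity the product of $\mu_\kappa$ and Lebesgue measure. Let $\xi_I$ consist of the atoms with all labels in $I$. If $I$ has level $n$, this is a sample of $\Sop^{-n}\cX$. Lemma~\ref{lem:cut} applies to the set $\Pi_\infty$ of positions of all inner atoms of $\xi$. If $\cX$ is tame, then by Lemma~\ref{lem:commute} the family $\Dop(\Sop^{-n}\cX)$ is compatible, and its labelled sequence can be realized as $G_{J_n}=\Dop(X,\xi_{J_n})$.

\begin{lemma}\label{lem:reconstruct}
If $\cX$ is a deterministic tame continuum and $G_{J_n}=\Dop(X,\xi_{J_n})$, then $\hcX$ is almost surely isomorphic to $\cX$.
\end{lemma}

\begin{proof}
Let $F\subset\Pi_\infty$ be finite. For a component $O$ of $X\setminus F$, let $A(O)$ be the region formed, for large $n$, by the vertices of $G_{J_n}$ whose sites lie in $O$ and by the extra vertices attached to them. By (T2), the $A(O)$ are the minimal nonempty regions whose boundary comes from $F$. They partition $Y$, and these partitions refine as $F$ grows. By Lemma~\ref{lem:cut}, there is a unique map $\varphi:Y\to X$ with $\varphi(A(O))\subset\overline O$ for all $F$ and $O$. It is continuous and has dense image, so it is onto. It sends the root to the root, and both endpoints of an edge to the position of its atom.

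We check that the atoms of $\xi$ are exactly the bundles, with the same types. This is clear for pendant atoms and loops. Consider an inner atom at $x$. Choose a connected open $U\ni x$ such that $U\setminus\{x\}$ has two components, and an open $O\ni x$ with $\overline O\subset U$ and with finite boundary in $\Pi_\infty$. The set $\partial O\cup\{x\}$ separates the two germs at $x$, so the edges of the atom have distinct endpoints in $Y$. They form a whole bundle, because no other atom sits at $x$. A region bounded by this bundle is $A(O')$ for a component $O'$ of $X\setminus\{x\}$. Since $O'$ contains other inner atoms, this region is not a single point. So the bundle is inner.

The map $\varphi$ induces a continuous surjection $\hX\to X$. Suppose that $\varphi(y)=\varphi(y')=x$ but $\pi(y)\ne\pi(y')$. There is at most one inner atom at $x$, and it is not both positive and negative. So Lemma~\ref{lem:quotient} gives a region separating $y$ from $y'$ whose boundary comes from a finite set $F\subset\Pi_\infty\setminus\{x\}$. But $y$ and $y'$ both lie in the minimal region $A(O)$, where $O$ is the component of $x$ in $X\setminus F$. This contradiction shows that $\hX\to X$ is a homeomorphism, and we identify the two spaces.

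Condition on the negative atoms. The family $\mathcal A$ is then fixed, and the positive atoms are still Poisson. Almost surely, the $\kappa$-finite sets are those of finite $\mu_\kappa$-measure, and by Lemma~\ref{lem:finite} they carry $\mu_\kappa$. Let $B$ belong to the countable ring that they generate. By the law of large numbers, $p_\kappa^m$ times the point measure of the atoms of $\xi_{I_m}$ of type $\kappa$ in $B$ converges weakly to $\mu_\kappa|_B$. Summing over the index $j$ gives $\widehat\mu_\kappa=\mu_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compatible}]
A random tame continuum gives a compatible family by Lemma~\ref{lem:commute}, and every compatible family arises in this way by Proposition~\ref{prop:cox}. If $\cX$ represents a given family, then Lemma~\ref{lem:reconstruct}, applied conditionally on $\cX$, gives $\cX\law\hcX$. The law of $\hcX$ depends only on the family.
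\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
A random graph $G$ is self-similar if and only if the constant family $G_n=G$ is compatible. Replacing $\cX$ by $\Sop\cX$ shifts the index of the associated family by one. By Theorem~\ref{th:compatible}, the family is therefore constant in law if and only if $\Sop\cX\law\cX$.
\end{proof}

\section{The length metric: proof of Theorem~\ref{th:main}}\label{sec:metric}

In this section loops are kept. A \emph{coloured network} is a rooted complete length space with boundedly finite measures $\mu_\kappa$ such that $\ell=\Hone$. For one colour, this is a network. A ball of radius $r$ has $\Hone$-measure at least $r$ unless it is the whole space. So bounded sets are totally bounded, closed balls are compact, and the space is geodesic.

A coloured network is \emph{confined} if, for every $n\in\Z$, the inner atoms sampled with intensities $p_\kappa^n\mu_\kappa$ almost surely cut it into bounded components. We write $\overline\cZ$ for its Freudenthal compactification (Fact~\ref{fact:ends}), with the same root and measures.

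\begin{lemma}\label{lem:network}
For every coloured network $\cZ$, $\overline\cZ$ is a measured continuum. If $\cZ$ is confined, then $\overline\cZ$ is tame, and the classes of sites of its samples correspond to the components of $Z\setminus\Pi$.
\end{lemma}

\begin{proof}
A compact connected set $C\subset\overline Z$ with more than one point contains some $z\in Z$. The function $d(z,\cdot)$ maps $C\cap Z$ onto a set containing an interval. This gives (M2).

For (M1), join $\rho$ by geodesics to a dense sequence of points in a closed ball around $\rho$. The finite unions of these geodesics converge to the ball in the Hausdorff metric. By Fact~\ref{fact:golab}, their union has full measure in the ball. So it suffices to show that almost every point of a geodesic $\gamma$ is a local cut point.

Let $U$ be a connected open neighbourhood of $\gamma$ with $\Hone(U\setminus\gamma)<\ep$. For each component $Q$ of $U\setminus\gamma$, let $\gamma_Q$ be the smallest subarc of $\gamma$ containing $\overline Q\cap\gamma$. The components are open and countable in number, and
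\[
\sum_Q\Hone(\gamma_Q)\le\sum_Q\diam Q\le\sum_Q\Hone(Q)<\ep .
\]
Let $x$ be an interior point of $\gamma$ that does not disconnect $U$. Some arc in $U\setminus\{x\}$ joins the two components of $\gamma\setminus\{x\}$ and meets $\gamma$ only at its endpoints. Its interior lies in one component $Q$, so $x\in\gamma_Q$. As $\ep$ is arbitrary, (M1) follows.

Suppose that $\cZ$ is confined. A component $O$ of $Z\setminus\Pi$ is bounded, so it has a finite boundary $F\subset\Pi$ and is a component of $\overline Z\setminus F$. It contains a site, and finitely many atoms. This identifies the vertices and shows that their degrees are finite. A component of $\overline Z\setminus F$ meets $Z$ in an arcwise connected set, and an arc in $Z$ meets $\Pi$ finitely often. This gives (T2) and connectedness. For the same reason, contraction produces the graph defined by the components of the complement of the thinned process, which are again bounded. This gives (T1). The same argument applies at every level $n$.
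\end{proof}

\begin{proposition}\label{prop:metric}
Under (K), the map $\cZ\mapsto\overline\cZ$ is a bijection from confined coloured networks onto tame continua.
\end{proposition}

\begin{proof}
Every neighbourhood of an end has infinite length. So one recovers $Z$ from $\overline\cZ$ as the set of points having a neighbourhood of finite measure for $\sum_\kappa\mu_\kappa$. One recovers the metric from
\begin{equation}\label{eq:metric}
d(x,y)=\inf\{\ell(\gamma):\gamma\subset Z\text{ an arc from $x$ to $y$}\}.
\end{equation}
Thus the map is injective. Now let $\cX$ be tame, and define the open set $Z\subset X$ and the function $d$ by the same rules. We may assume that $X$ has more than one point, the other case being clear from (T1).

\emph{Step 1: the vertices.} Take a sample of $\Sop^n\cX$. Using a countable base, we see that almost surely $Z$ is the set of points having a neighbourhood with finitely many atoms. Let $v$ be a class of sites. Since loops are kept, the set $F$ of inner atoms with a germ in $v$ is finite. Let $O_v$ be the component of $X\setminus F$ containing the sites of $v$. By (T2), all sites in $O_v$ belong to $v$. So $O_v$ contains no inner atom and finitely many other atoms.

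It follows that $Z'=\Pi\cup\bigcup_vO_v$ is a connected open subset of $Z$ containing $\rho$ and all atoms. It is closed in $Z$. Indeed, a point of $Z\setminus\Pi$ has a connected neighbourhood missing $\Pi$, and this neighbourhood is contained in any $O_v$ that it meets. So $Z'$ is the component of $\rho$ in $Z$. Any other component would have positive measure by (M2), and would contain an atom with positive probability. Hence $Z'=Z$.

Thus $Z$ is connected and carries all the measures. The classes of sites correspond to the components $O_v$ of $Z\setminus\Pi$, and each $\overline{O_v}\subset O_v\cup F$ is a compact subset of $Z$.

\emph{Step 2: the metric.} The function $d$ is finite and satisfies the triangle inequality. A connected open set $O\subset Z$ satisfies
\begin{equation}\label{eq:diam}
\diam_d O\le\ell(O),
\end{equation}
so $d$ is continuous, because points have no mass. Conversely, suppose that arcs $\gamma_i$ join $x$ to the complement of a fixed neighbourhood of $x$, with $\ell(\gamma_i)\to0$. For each $n$, almost surely some $\gamma_i$ contains no inner atom of $\xi_{J_n}$. This contradicts Lemma~\ref{lem:cut}. So $d$ is a metric inducing the topology of $Z$. The $d$-length of an arc $\gamma$ is at most $\ell(\gamma)$, so $d$ is a length metric.

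Suppose that some ball is not relatively compact in $Z$. Then there are arcs $\gamma_i$ from $\rho$, with $\ell(\gamma_i)\le L$, whose endpoints leave every compact subset of $Z$. A Poisson process of intensity $\ell$ misses each of them with probability at least $e^{-L}$. So with at least this probability it misses infinitely many of them, contrary to Step 1. Hence closed balls are compact, $(Z,d)$ is complete, and the measures are boundedly finite.

\emph{Step 3: the length measure.} Let $C$ be compact and let $O\supset C$ be open and relatively compact in $Z$. By Lemma~\ref{lem:cut}, all but finitely many points of $C$ can be covered by disjoint connected open subsets of $O$ of arbitrarily small diameter. By \eqref{eq:diam}, $\Hone(C)\le\ell(O)$. Regularity gives $\Hone\le\ell$.

For the converse, note that $\ell$ is carried by countably many sets $S=S(U,a,a')$ with $U\subset Z$. Let $\gamma\subset U$ be an arc from $a$ to $a'$, and put $\delta=d(\gamma,Z\setminus U)\in(0,\infty]$. Let $u,v\in S$ with $d(u,v)<\delta$. An arc from $u$ to $v$ of measure less than $\delta$ stays in $U$, so it contains $S\cap\gamma[u,v]$. Therefore $\ell(S\cap\gamma[u,v])\le d(u,v)$. Consequently, every subset of $S$ of diameter less than $\delta$ has outer $\ell$-measure at most its diameter. This gives $\ell\le\Hone$ on $S$, and hence on $Z$.

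We have obtained a coloured network $\cZ$, which is confined by Step 1. By Step 1 and Lemma~\ref{lem:network}, $\overline\cZ$ and $\cX$ define the same compatible family. They are isomorphic by Lemma~\ref{lem:reconstruct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For one colour, the bijection of Proposition~\ref{prop:metric} commutes with $\Sop$ and preserves $\Dop$. It is measurable in both directions (Appendix~\ref{sec:meas}). In view of Theorem~\ref{th:general}, it remains to prove that a self-similar random network is almost surely confined.

Let $\theta(\cZ)$ be the probability, for fixed $\cZ$, that the component of $\rho$ in $Z\setminus\Pi$ is unbounded. By Lemmas~\ref{lem:network} and~\ref{lem:cut}, $\theta(\Sop^{-n}\cZ)\to0$ as $n\to\infty$ for every network. For a self-similar one, $\E[\theta(\Sop^{-n}\cZ)]$ does not depend on $n\in\Z$. Hence almost surely $\theta(\Sop^{-n}\cZ)=0$ for all $n$.

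If the component of a point $x$ were unbounded with positive probability, the same would hold for $\rho$. Indeed, removing the points of $\Pi$ on a geodesic from $\rho$ to $x$ only enlarges the components, and with positive probability there are no such points. Applying this to a countable dense set of points $x$ shows that $\cZ$ is confined.
\end{proof}

\section{Examples of self-similar graphs}\label{sec:examples}

\begin{enumerate}
\item \textbf{Trees.} In \cite{HM}, the tree has finitely many ends. Edges of the spine, which is the union of the infinite paths from the root, are retained with probability $q$, and the others with probability $p$. Give these two kinds of edges different colours. Contraction preserves this rule of colouring, so Theorem~\ref{th:general} and Proposition~\ref{prop:metric} apply. Since all discretizations are trees, the network has no loop measure and contains no circle, so it is an $\R$-tree. The spine edges are the inner edges sampled on its spine. Setting $\mu=\Hone+\nu$, where $\nu$ is the pendant measure, gives the correspondence of \cite[Theorem 1]{HM}.

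\item \textbf{Chains of blocks.} Let $\cZ_0$ be any compact network with two distinct marked points. Glue the copies $\Sop^n\cZ_0$, $n\in\Z$, in series, and root the completion at the point where they accumulate. This network is $p$-self-similar. If $\cZ_0$ is a finite connected graph with unit edge lengths, the discretization contains infinitely many subdivisions of that graph.

\item \textbf{Higher exponents.} Under (E) with one colour, let $X=[0,\infty]$ and $\rho=0$. Give $[0,x]$ mass $a_kx^k$ for inner bundles of $k$ edges and mass $a'_kx^k$ for pendant ones. Assume that $\sum_k(a_k+a'_k)x^k<\infty$ for all finite $x$ and that some $a_k$ is positive. This continuum is tame, and $x\mapsto px$ shows that it is self-similar for every $p$. The simplest new example is a ray of double edges, each of which survives with probability $p^2$.

\item \textbf{Infinitely many ends.} The graphs of Theorem~\ref{th:main} have finitely many ends. Indeed, the law of $p^n\Hone(B(\rho,p^{-n}))$ does not depend on $n$, while its lower limit as $n\to\infty$ is at least the number of ends.

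Under (E) this fails. Take $[0,\infty]$, with Lebesgue measure for single inner edges. For $n\in\Z$, attach at $p^n$ an arc $\gamma_n$, with diameters tending to $0$ as $|n|\to\infty$. Divide $\gamma_n$ into consecutive subarcs $\gamma_{n,1},\gamma_{n,2},\dots$ converging to its tip. Spread uniformly on $\gamma_{n,k}$ a mass $p^{nk}$ for inner bundles of $k$ edges. Then $\Sop$ shifts the index $n$, so the continuum is self-similar. Each arc with $n\le0$ yields an infinite ray, and the other arcs together carry finite mass. The discretization is thus a locally finite tree with multiple edges and infinitely many ends, and (T1) and (T2) are immediate.
\end{enumerate}

\begin{remark}
Local finiteness cannot be dropped, even for trees. Let the root of $T$ carry infinitely many paths of length one and infinitely many of length two. Then $\Cop(T)$ is almost surely isomorphic to $T$. But no measured continuum, tame or not, has $T$ as its almost sure discretization. If $X$ is a point, every vertex is within distance one of the root. Otherwise, by Lemma~\ref{lem:cut}, some inner atom of $\xi$ is separated from $\rho$ by each of three disjoint finite sets of inner atoms. By thinning, such a configuration occurs in a sample with positive probability, and it produces a vertex at distance at least three from the root.
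\end{remark}

\begin{remark}
Our results do not cover the operation in which parallel edges are also merged after each contraction. For that operation, two steps with parameter $p$ differ from one step with parameter $p^2$, already on a triangle, so the labelling of Section~\ref{sec:limit} is not available. We leave its invariant laws as an open problem.
\end{remark}

\appendix

\section{Continua and networks}

\subsection{Classical facts}

\begin{fact}[{\cite[Chapters III and VIII]{Na}}]\label{fact:peano}
A Hausdorff space that is a continuous image of a compact metric space is metrizable. Connected open subsets of a Peano continuum are arcwise connected.
\end{fact}

\begin{fact}[{\cite{Fre}, \cite[Section 1]{Ra}}]\label{fact:ends}
Let $Z$ be a connected, locally connected, locally compact, separable metric space. Its Freudenthal compactification $\overline Z$ is a Peano continuum in which $Z$ is open and dense. The set of ends $\overline Z\setminus Z$ is totally disconnected, and $O\cap Z$ is connected for every connected open $O\subset\overline Z$.
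\end{fact}

\begin{fact}[{see \cite[Section 2]{AO}}]\label{fact:golab}
In a metric space, every connected set $C$ satisfies $\Hone(C)\ge\diam C$. If compact connected sets $C_n$ converge to a compact set $C$ in the Hausdorff metric, then $\Hone(C)\le\liminf_n\Hone(C_n)$ (Go\l\k{a}b's theorem).
\end{fact}

\subsection{Measurability}\label{sec:meas}

For a network $\cZ$, list the atoms of the labelled Poisson process $\xi$ in increasing order of the distance to $\rho$ plus the absolute value of the label. Record their types, their labels, and all distances between them and the root. We give the set of networks the $\sigma$-field generated by the law of this array. This is the Poisson version of the distance matrix distribution of \cite{GPW}.

The recorded points are dense in $Z$. Let $\Pi$ be the set of inner atoms labelled in a given window. Two recorded points lie in the same component of $Z\setminus\Pi$ if and only if they are joined by a finite chain of recorded points with $d(z_i,z_{i+1})<d(z_i,\Pi)$. A point of $\Pi$ is incident to the components that accumulate at it. Hence the labelled discretizations, and the boundedness of the components, are measurable functions of the array. So $\theta$, the set of confined networks and the map $\cZ\mapsto\overline\cZ$ on this set are measurable.

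Conversely, let $\cZ$ be confined. The length of the union of the components in a finite set $A$ of vertices of $G_{J_n}$ is almost surely the limit, as $m\to\infty$, of $p^m$ times the number of inner edges of $G_{J_m}$ within $A$. By Lemma~\ref{lem:cut} and \eqref{eq:metric}, the distance between two recorded points is the infimum of these lengths, over all $n$ and all finite connected $A$ incident to both points. So the array is a measurable function of the labelled sequence $(G_{J_n})$. The law of this sequence depends measurably on the laws of the $G_n$. Hence the inverse map is measurable as well.

\end{document}
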